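# Newton's algorithm is Bayesian for no prior, but a second-order recursion is

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newton's algorithm is a fast recursive estimate of the mixing distribution in a nonparametric mixture model. It is commonly viewed as an approximation of a Bayesian solution, and it has been an open question for which prior. We show that there is no such prior, in the sense of merging of opinions. For a class of kernels that includes exponential families, any non-atomic initial guess and any square-summable weights, the law that the algorithm assigns to the data is singular with respect to every exchangeable law. We then construct a one-pass recursion that is Bayesian in this sense, for every identifiable kernel and however ill-posed the problem. Its forecasts and its Gaussian posterior merge in total variation with those of an exact Bayesian mixture model, under a prior that can have full weak support. It can be run storing $O(\log^2 n)$ numbers. At every sufficiently smooth positive mixing density, its credible intervals for $G(A)$ have asymptotic frequentist coverage at least nominal, uniformly over all Borel sets $A$.

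## 1. Introduction

When data arrive in a stream, Bayesian updating is often replaced by a recursion that keeps a small state and reads each observation once. The usual justification is that the output is close to what some Bayesian would report. We examine this justification for the mixture model

$$X_i\mid G\ \overset{iid}{\sim}\ f_G(x)=\int f(x\mid\theta)\,dG(\theta), \tag{1}$$

where the kernel is known and the mixing distribution $G$ is not. The best known recursion for this problem is Newton's algorithm (Smith and Makov, 1978; Newton et al., 1998). From an initial guess $G_0$ and weights $\alpha_n\in(0,1)$, it computes

$$G_n=(1-\alpha_n)G_{n-1}+\alpha_nP_{G_{n-1}}(\cdot\mid X_n),\qquad P_H(A\mid x)=\frac{\int_Af(x\mid\theta)\,dH(\theta)}{f_H(x)}. \tag{2}$$

Fortini and Petrone (2020) read (2) as a predictive rule, which defines a probability law for the data. They proved that this law is conditionally identically distributed (c.i.d.; Berti et al., 2004), hence asymptotically exchangeable, and they derived asymptotic credible intervals. The same point of view underlies martingale posteriors (Fong et al., 2023).

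Asymptotic exchangeability, however, holds for any rule whose predictive distributions converge (Aldous, 1985, Lemma 8.2). It does not compare the algorithm with a Bayesian who sees the same data. Frequentist results (Tokdar et al., 2009; Martin and Tokdar, 2009) compare the algorithm with the truth. Favaro and Fortini (2026) deduce from such results that, for Poisson mixtures, Newton's estimate and the Dirichlet process estimate approach each other, with a bound given by the estimation error of the former. The following questions remain.

1. For which prior does Newton's algorithm approximate the Bayesian solution? This was asked by Martin and Ghosh (2008).
2. Can a one-pass recursion reproduce nonparametric Bayesian inference in (1)?
3. Can its credible intervals have frequentist coverage? The simulations of Fortini and Petrone (2020) show that those of Newton's algorithm can miss the truth.

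We take as the standard of approximation the merging of opinions of Blackwell and Dubins (1962). Equivalently, the squared Hellinger distances between the recursive and the Bayesian density estimates should be summable.

The answer to the first question is negative (Theorem 3.1). Newton's model is concentrated on sequences that have probability zero under every i.i.d. law. For every prior, the two forecasts of the future stay at total variation distance one, and the Hellinger distances are not square-summable. Under a bounded-divergence condition on the kernel, the posterior distributions of $G$ also fail to merge. No choice of square-summable weights changes this. The reason is that a single learning rate cannot be right in all the directions of an infinite-dimensional parameter.

The answers to the other two questions are positive (Theorems 4.1 and 5.1). It is enough to propagate a covariance matrix, of slowly growing size, in place of the scalar $\alpha_n$. The only assumption on the kernel is identifiability.

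The closest precedent of the negative result is the characterization of the *exactly* exchangeable measure-valued Pólya sequences with a fixed reinforcement kernel (Berti et al., 2023; Sariev and Savov, 2024). Here the reinforcement depends on the past, and we rule out even asymptotic agreement.

Our recursion belongs to the family of recursive scoring and Gaussian filtering methods (Titterington, 1984; Opper, 1998). Fong and Yiu (2026) and Agnoletto et al. (2026) build martingale posteriors on related updates. Merging of an online Gaussian approximation with the exact posterior is known for regular parametric models, using mini-batches (Lee et al., 2025) or a warm start (Lee et al., 2026). Those arguments rest on a local quadratic expansion and a nondegenerate information matrix. In (1) the information operator is typically compact, and its eigenvalues may decay arbitrarily fast. We use instead the Fisher information of the exact posterior relative to the Gaussian one as a Lyapunov function, and we show that it is controlled by a martingale. Relative Fisher information has been used for the batch Laplace approximation by Kasprzak et al. (2025).

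Section 2 fixes the notation and the criterion. Section 3 treats Newton's algorithm. Section 4 introduces the new recursion and proves merging, and Section 5 studies frequentist coverage. Section 6 discusses what remains open. Proofs are in the Appendix.

## 2. Preliminaries: predictive rules and merging of opinions

The spaces $\mathbb X$ and $\Theta$ are Borel subsets of Euclidean spaces, and $f(x\mid\theta)$ is a jointly measurable density with respect to a $\sigma$-finite measure $\mu$. We write $F_H$ for the law with density $f_H$, and $H(u)=\int u\,dH$. Throughout, the mixture is **identifiable**: $F_H=F_{H'}$ implies $H=H'$. We abbreviate $f_0=f_{G_0}$ and $F_0=F_{G_0}$, and assume $0<f_0<\infty$. On the null set where the denominator in (2) is infinite, we put $G_n=G_{n-1}$.

Let $\mathcal F_n=\sigma(X_{1:n})$. For probability measures, $\|P-Q\|=\sup_B|P(B)-Q(B)|$. For densities, $d^2(p,q)=\int(\sqrt p-\sqrt q)^2d\mu$.

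A prior $\Pi$ on mixing distributions defines the exchangeable law $Q_\Pi=\int F_H^\infty\,\Pi(dH)$, the posterior $\Pi_n$ and the Bayes estimate $\tilde G_n=\int H\,\Pi_n(dH)$. By identifiability, the mixing distribution is $Q_\Pi$-a.s. a function of the infinite sequence.

A *predictive rule* is a sequence of $\mathcal F_n$-measurable mixing distributions $G_n$ with $f_{G_n}>0$. It defines the law $P$ under which $X_{n+1}\mid\mathcal F_n\sim F_{G_n}$.

**Definition 2.1.** *A predictive rule with law $P$ is strongly quasi-Bayes for the prior $\Pi$ if $Q_\Pi\ll P$.*

Two classical theorems give the definition its meaning.

* **Blackwell and Dubins (1962).** If $R\ll P$, then $\|R(\cdot\mid\mathcal F_n)-P(\cdot\mid\mathcal F_n)\|\to0$, $R$-a.s.
* **Kabanov, Liptser and Shiryaev** (Shiryaev, 1996, Section VII.6). We have $Q_\Pi\ll P$ if and only if $\sum_nd^2(f_{G_n},f_{\tilde G_n})<\infty$, $Q_\Pi$-a.s. The two laws are singular if and only if the series diverges $Q_\Pi$-a.s.

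Thus a strongly quasi-Bayes rule eventually agrees with the Bayesian about every event in the future. Informally, its density estimate is within $o(n^{-1/2})$ of the Bayes estimate.

## 3. Newton's algorithm is Bayesian for no prior

In this section $P$ is the law defined by (2), with arbitrary weights $\alpha_n\in(0,1)$ such that $\sum\alpha_n^2<\infty$. Put $s_n^2=\sum_{k>n}\alpha_k^2$. Under $P$, the sequence $G_n$ converges weakly a.s. to a random $G$, with $G_n(A)=E(G(A)\mid\mathcal F_n)$ for every Borel $A$. Moreover, $F_G$ is the limit of the empirical distributions (Fortini and Petrone, 2020, Theorems 3.1 and 3.2). The *quasi-posterior* is $\pi_n=P(G\in\cdot\mid\mathcal F_n)$. It is defined for every sample, by continuing the recursion from $G_n$.

### 3.1 A balance condition

For a bounded function $h$ and a mixing distribution $H$, let

$$\tilde h(\theta)=\int h(x)f(x\mid\theta)\,d\mu(x),\qquad K_Hh(x)=\int\tilde h(\theta)\,P_H(d\theta\mid x),$$

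$$a_h(H)=\operatorname{Var}_H(\tilde h),\qquad c_h(H)=\operatorname{Var}_{F_H}(K_Hh).$$

For an exchangeable sequence with directing measure $F$, the conditional covariance of $F(h)$ with $h(X_{n+1})$ equals the conditional variance of $F(h)$. In Newton's model the first quantity is $\alpha_{n+1}a_h(G_n)$, and the second is about $s_n^2c_h(G_n)$. Agreement with a Bayesian therefore requires

$$\alpha_{n+1}\,a_h(G_n)\approx s_n^2\,c_h(G_n)\quad\text{for every }h. \tag{3}$$

This is a precise form of the balance between learning rate and convergence rate that Fortini and Petrone (2020, Section 5.3) discuss informally. The weights can enforce (3) only if $c_h/a_h$ does not depend on $h$. The next proposition turns this observation into a necessary condition. It involves the factor

$$V_A(H)=\int P_H(A\mid x)^2\,dF_H(x)-H(A)^2,$$

which appears in the asymptotic quasi-posterior variance of $G(A)$.

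**Proposition 3.1.** *Let $R$ be a probability law such that $R\ll P$ and $R\ll Q$, for some exchangeable $Q$. Then, $R$-a.s., $G$ is discrete and there is $\lambda>0$ such that*

$$V_A(G)=\lambda\,G(A)\{1-G(A)\}\quad\text{for all Borel sets }A. \tag{4}$$

Condition (4) can hold. If $\Theta$ is finite, the components have disjoint supports and $\alpha_n=1/(\alpha+n)$, then (2) is a Pólya urn, $P$ is exchangeable and $\lambda=1$.

### 3.2 Singularity with respect to all exchangeable laws

We use the following condition on the kernel.

**(K)** $\Theta$ is a countable union of Borel sets $\Theta_i$ such that
$$M_i=\sup_{\theta,\theta'\in\Theta_i}\int \frac{f(x\mid\theta)^2}{f(x\mid\theta')}\,d\mu(x)<\infty .$$

It holds for every exponential family on the interior of its natural parameter space, by taking small balls as the $\Theta_i$. It holds with the single set $\Theta_1=\Theta$ for Gaussian location mixtures with bounded $\Theta$, and for Poisson mixtures with $\Theta$ compact in $(0,\infty)$.

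**Theorem 3.1.** *Suppose that $G_0$ is non-atomic and that (K) holds.*

*(i) There is a Borel set $\mathcal N\subset\mathbb X^\infty$ such that $P(\mathcal N)=1$ and $F^\infty(\mathcal N)=0$ for every probability measure $F$ on $\mathbb X$.*

*(ii) For every prior $\Pi$, $Q_\Pi$-a.s.,*
$$\|P(\cdot\mid\mathcal F_n)-Q_\Pi(\cdot\mid\mathcal F_n)\|=1\ \text{ for all }n,\qquad\sum_nd^2(f_{G_n},f_{\tilde G_n})=\infty .$$

*(iii) If (K) holds with $\Theta_1=\Theta$, then, for every prior $\Pi$,*
$$\limsup_n\|\pi_n-\Pi_n\|>0,\quad Q_\Pi\text{-a.s.}$$

The three usual outputs of the algorithm are its forecasts, its density estimate and its quasi-posterior. Each of them fails to merge with its Bayesian counterpart. This is so in particular when $\Pi$ is the law of $G$ under $P$, which is the prior implied by the algorithm itself.

## 4. A strongly quasi-Bayes recursion

The exact Bayes estimate satisfies

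$$\tilde G_n(A)=\tilde G_{n-1}(A)+\frac{\operatorname{Cov}_{\Pi_{n-1}}\{G(A),f_G(X_n)\}}{f_{\tilde G_{n-1}}(X_n)}. \tag{5}$$

Newton's rule is (5) with the covariance of a Dirichlet process. That covariance has the same shape at every step, up to the factor $\alpha_n$. Section 3 suggests letting the shape evolve as well.

### 4.1 Construction

Let $\psi=(\psi_1,\psi_2,\dots)$ be nonzero, mutually orthogonal functions in $L^2(G_0)$, with

$$\int\psi_j\,dG_0=0,\qquad\tau_j=\sup_\theta|\psi_j(\theta)|,\qquad\tau=\sum_j\tau_j<\infty .$$

On the Banach space $\mathcal Z=\{z:\sum_j\tau_j|z_j|<\infty\}$, which contains $\ell^2$, define

$$u_z=1+\sum_jz_j\psi_j,\qquad\mathcal C=\{z:\inf_\theta u_z(\theta)>0\},\qquad dG^z=u_z\,dG_0 .$$

We identify $z\in\mathcal C$ with the mixing distribution $G^z$. Let $\gamma$ be the law of i.i.d. standard Gaussian coordinates. The reference prior is $\Pi^0=\gamma(\cdot\mid\mathcal C)$.

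For example, if $\Theta\subset\mathbb R$ and $G_0$ is a continuous distribution function, one may take $\psi_j(\theta)=\tau_j\cos\{j\pi G_0(\theta)\}$. Every positive cosine polynomial density then belongs to the sup-norm support of $\Pi^0$. Hence its weak support consists of all distributions on the support of $G_0$.

The kernel enters only through

$$b(x)=\int\psi(\theta)\,P_{G_0}(d\theta\mid x),\qquad \ell_z(x)=1+b(x)^\top z=\frac{f_{G^z}(x)}{f_0(x)} .$$

Note that $|b_j|\le\tau_j$ and $\int b\,dF_0=0$. With $\mathrm{Id}$ the identity on $\ell^2$, put

$$I_0=\int bb^\top dF_0,\qquad v_n^0(x)=b(x)^\top(\mathrm{Id}+nI_0)^{-1}b(x),\qquad q_n=\int(v_n^0)^2\,dF_0 .$$

The next bound is the reason why no assumption on the kernel is needed.

**Lemma 4.1.** *For every kernel, $\sum_{n\ge1}q_n\le\pi^2\tau^2/3$.*

Choose nondecreasing sequences of integers $J_n$ and of real numbers $L_n\ge1$. Writing $t_n=\sum_{j>J_n}\tau_j$, we require

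$$L_n\to\infty,\qquad L_n=o(n),\qquad\sum_nL_n^4q_{n-1}<\infty,\qquad\sum_nL_nt_n<\infty. \tag{6}$$

By Lemma 4.1 this is always possible. For instance, take
$$L_n=\max\Big[1,\min\Big\{\log(n+2),\Big(\sum_{k\ge n-1}q_k\Big)^{-1/8}\Big\}\Big]$$
and $J_n$ large enough.

Let $b^{(n)}$ be $b$ with the coordinates beyond $J_n$ set to zero. Starting from $m_0=0$ and $\Lambda_0=\mathrm{Id}$, the **second-order recursion** is

$$\begin{aligned}
w_n(x)&=\min\big[L_n,\max\{1/L_n,\ \ell_{m_{n-1}}(x)\}\big],\\
\Lambda_n&=\Lambda_{n-1}+\int\frac{b^{(n)}b^{(n)\top}}{w_n}\,dF_0,\\
m_n&=m_{n-1}+\Lambda_n^{-1}\Big\{\frac{b^{(n)}(X_n)}{w_n(X_n)}-\int\frac{b^{(n)}\ell_{m_{n-1}}}{w_n}\,dF_0\Big\}.
\end{aligned} \tag{7}$$

The estimate is $\hat G_n=G^{m_n}$ if $m_n\in\mathcal C$, and $\hat G_n=G_0$ otherwise. The approximate posterior of $z$ is $\gamma_n=\mathrm N(m_n,\Lambda_n^{-1})$. We denote by $\hat P$ the law of the predictive rule $(\hat G_n)$.

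When $w_n=\ell_{m_{n-1}}$, the last integral in (7) vanishes. The update is then (5), with the covariance computed under $\gamma_n$ from the first $J_n$ coordinates.

Only a $J_n\times J_n$ block of $\Lambda_n$ differs from the identity. One step takes $O(J_n^2)$ integrals and one linear system of size $J_n$. If the $\tau_j$ decay geometrically, then $J_n=O(\log n)$ suffices, and the state consists of $O(\log^2n)$ numbers.

### 4.2 Merging with the exact Bayesian solution

**Theorem 4.1.** *Let the kernel be identifiable and let (6) hold. For every prior $\Pi\ll\Pi^0$:*

*(i) the rule $(\hat G_n)$ is strongly quasi-Bayes for $\Pi$. In particular, $Q_\Pi$-a.s.,*
$$\|\hat P(\cdot\mid\mathcal F_n)-Q_\Pi(\cdot\mid\mathcal F_n)\|\to0,\qquad\sum_nd^2(f_{\hat G_n},f_{\tilde G_n})<\infty ;$$

*(ii) $\|\gamma_n-\Pi_n\|\to0$, $Q_\Pi$-a.s.*

The recursion thus has all three properties that Newton's algorithm lacks. Part (ii) concerns the whole infinite-dimensional posterior, including the directions in which the data are weakly informative. It needs no preliminary estimate and no rate of contraction for $G$.

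## 5. Credible intervals and frequentist coverage

For a Borel set $A$, let $y_A=\int_A\psi\,dG_0\in\ell^2$, so that $G^z(A)=G_0(A)+y_A^\top z$. The Gaussian posterior gives the credible interval

$$G_0(A)+y_A^\top m_n\ \pm\ t\,(y_A^\top\Lambda_n^{-1}y_A)^{1/2}, \tag{8}$$

of level $2\Phi(t)-1$, where $\Phi$ is the standard Gaussian distribution function. By Theorem 4.1, its exact posterior probability tends to that level whenever $y_A\ne0$.

We now fix a true $z\in\ell^2\cap\mathcal C$ and denote by $P_z$ the law of i.i.d. data from $F_{G^z}$. In the cosine example with $\tau_j=j^{-s}$, $s>1$, this means that the true $dG/dG_0$ is bounded away from zero and has Sobolev smoothness $s$ in the cosine basis. For $y\ne0$ in $\ell^2$, define

$$I_z=\int\frac{bb^\top}{\ell_z}\,dF_0,\qquad\bar\Lambda_n=\mathrm{Id}+nI_z,\qquad\kappa_n(y)^2=\frac{n\,y^\top\bar\Lambda_n^{-1}I_z\bar\Lambda_n^{-1}y}{y^\top\bar\Lambda_n^{-1}y}\in(0,1).$$

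**Theorem 5.1.** *Let the kernel be identifiable, let (6) hold, and let $z\in\ell^2\cap\mathcal C$.*

*(i) For every $t>0$, uniformly in $y\in\ell^2\setminus\{0\}$,*
$$P_z\big\{|y^\top(m_n-z)|\le t\,(y^\top\Lambda_n^{-1}y)^{1/2}\big\}=2\Phi\{t/\kappa_n(y)\}-1+o(1).$$
*In particular, the intervals (8) have asymptotic coverage at least $2\Phi(t)-1$, uniformly over all Borel sets $A$.*

*(ii) If $y=I_z^{1/2}y'$ for some nonzero $y'\in\ell^2$, the coverage is asymptotically exact, and $\sqrt n\,y^\top(m_n-z)$ converges in law to $\mathrm N(0,|y'|^2)$.*

*(iii) $d^2(f_{\hat G_n},f_{G^z})=O_{P_z}\big(\sum_j\min\{\tau_j^2,1/n\}\big)$.*

The functionals in (ii) are those with a finite information bound $\sup_h(y^\top h)^2/h^\top I_zh$. That bound equals $|y'|^2$, so the recursion estimates them efficiently. For geometric $\tau_j$, the rate in (iii) is $(\log n)/n$. Part (i) parallels the conservative coverage that Knapik et al. (2011) found for exact posteriors in Gaussian linear inverse problems.

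## 6. Discussion

Asymptotic exchangeability and agreement with a Bayesian are different properties. Newton's algorithm has the first and lacks the second. The recursion (7) has the second, although we do not claim that it is c.i.d. The obstruction (3) is derived from the martingale form of the update, so the same test may be useful for other rules with a scalar learning rate.

Several questions remain. Theorem 4.1 covers priors dominated by a Gaussian series prior, and we do not know whether a comparably simple recursion is strongly quasi-Bayes for a Dirichlet process. Its conclusions hold for $\Pi$-almost every truth; at a fixed smooth truth we prove coverage and rates, but not merging in total variation. For discrete initial guesses, Proposition 3.1 gives only a necessary condition. Finally, as in the theory of Newton's algorithm, we treat the integrals as exact, and we have not studied finite-sample performance.

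## References

Agnoletto, D., Rigon, T. and Dunson, D. B. (2026). Martingale posteriors for flexible regression via recursive least squares. arXiv:2611.14719.

Aldous, D. J. (1985). Exchangeability and related topics. *Lecture Notes in Math.* 1117.

Berti, P., Dreassi, E., Leisen, F., Pratelli, L. and Rigo, P. (2023). Kernel based Dirichlet sequences. *Bernoulli* 29.

Berti, P., Pratelli, L. and Rigo, P. (2004). Limit theorems for a class of identically distributed random variables. *Ann. Probab.* 32.

Blackwell, D. and Dubins, L. (1962). Merging of opinions with increasing information. *Ann. Math. Statist.* 33.

Bogachev, V. I. (1998). *Gaussian Measures*. American Mathematical Society.

Favaro, S. and Fortini, S. (2026). Merging of Bayes and quasi-Bayes empirical Bayes procedures for Poisson compound decisions. arXiv:2607.02340.

Fong, E., Holmes, C. and Walker, S. G. (2023). Martingale posterior distributions. *J. R. Statist. Soc. B* 85.

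Fong, E. and Yiu, A. (2026). Asymptotics for a class of parametric martingale posteriors. *Biometrika* 113.

Fortini, S. and Petrone, S. (2020). Quasi-Bayes properties of a procedure for sequential learning in mixture models. *J. R. Statist. Soc. B* 82. Numbering as in arXiv:1902.10708.

Kasprzak, M. J., Giordano, R. and Broderick, T. (2025). How good is your Laplace approximation of the Bayesian posterior? *J. Mach. Learn. Res.* 26.

Knapik, B. T., van der Vaart, A. W. and van Zanten, J. H. (2011). Bayesian inverse problems with Gaussian priors. *Ann. Statist.* 39.

Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* 10.

Lee, J., Choi, J. and Chae, M. (2025). Online Bernstein–von Mises theorem. arXiv:2504.05661.

Lee, J., Choi, J., Kim, D. and Chae, M. (2026). Bayesian online learning in the one-pass regime: frequentist validity and uncertainty quantification. arXiv:2604.27442.

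Martin, R. and Ghosh, J. K. (2008). Stochastic approximation and Newton's estimate of a mixing distribution. *Statist. Sci.* 23.

Martin, R. and Tokdar, S. T. (2009). Asymptotic properties of predictive recursion: robustness and rate of convergence. *Electron. J. Statist.* 3.

Newton, M. A., Quintana, F. A. and Zhang, Y. (1998). Nonparametric Bayes methods using predictive updating. In *Practical Nonparametric and Semiparametric Bayesian Statistics*. Springer.

Opper, M. (1998). A Bayesian approach to on-line learning. In *On-line Learning in Neural Networks*. Cambridge University Press.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22.

Robbins, H. and Siegmund, D. (1971). A convergence theorem for non negative almost supermartingales and some applications. In *Optimizing Methods in Statistics*. Academic Press.

Sariev, H. and Savov, M. (2024). Characterization of exchangeable measure-valued Pólya urn sequences. *Electron. J. Probab.* 29.

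Shiryaev, A. N. (1996). *Probability*, 2nd edn. Springer.

Smith, A. F. M. and Makov, U. E. (1978). A quasi-Bayes sequential procedure for mixtures. *J. R. Statist. Soc. B* 40.

Titterington, D. M. (1984). Recursive parameter estimation using incomplete data. *J. R. Statist. Soc. B* 46.

Tokdar, S. T., Martin, R. and Ghosh, J. K. (2009). Consistency of a recursive estimate of mixing distributions. *Ann. Statist.* 37.

## Appendix. Technical details and proofs

The letter $C$ denotes constants that may change from line to line. We use two standard facts.

**(RS)** (Robbins and Siegmund, 1971.) Let $V_n,\beta_n,\beta_n'\ge0$ be adapted, with $E(V_{n+1}\mid\mathcal F_n)\le(1+\beta_n)V_n+\beta_n'$. Then $V_n$ has a finite limit a.s. on $\{\sum(\beta_n+\beta_n')<\infty\}$.

**(L)** (Lévy's theorem and Hunt's lemma.) If $\xi_n\to\xi$ a.s. and $\sup_n|\xi_n|$ is integrable, then $E(\xi_n\mid\mathcal F_n)\to E(\xi\mid\mathcal F_\infty)$ a.s. Apply this to the distances from a countable dense set. It follows that, for an integrable $\mathcal F_\infty$-measurable element of a separable Banach space, the conditional mean distance from its realized value tends to zero a.s.

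### A1. Proofs for Section 3

Let $|h|\le1$ and $\bar h=\limsup_n n^{-1}\sum_{i\le n}h(X_i)$. Under $P$, the martingale strong law gives $\bar h=\lim G_n(\tilde h)=G(\tilde h)$ a.s.

The map
$$\mathsf v_h(H)=\big(f_H,\ f_HK_Hh,\ H(\tilde h^2)\big)\in L^1(\mu)\times L^1(\mu)\times\mathbb R$$
is bounded and linear in $H$. The function $(u,v)\mapsto u^2/v$ is Lipschitz on $\{|u|\le v\}$. Hence $a_h$ and $c_h$ are Lipschitz functions of $\mathsf v_h$, with a universal constant. Put
$$\eta_n(h)=\int\|\mathsf v_h(H)-\mathsf v_h(G_n)\|\,\pi_n(dH).$$
Since $\mathsf v_h(G_k)=E(\mathsf v_h(G)\mid\mathcal F_k)$, Jensen's inequality gives, for $k\ge n$,

$$E\big(|a_h(G_k)-a_h(G_n)|+|c_h(G_k)-c_h(G_n)|\ \big|\ \mathcal F_n\big)\le C\eta_n(h). \tag{A1}$$

Let $r_k=\alpha_{k+1}/s_k\in(0,1)$. We have $s_{k+1}^2=s_k^2(1-r_k^2)$ and $s_k\to0$, so $\sum r_k^2=\infty$. For $n$ with $s_n\le1$, let $n'$ be the least integer such that $\sum_{k=n}^{n'-1}(r_k^2+s_k^2)\ge1/2$. This sum is at most $5/2$. Moreover $s_k^2\ge s_n^2/2$ for $n\le k<n'$, and therefore $(n'-n)s_n^2\le5$. Define

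$$\Delta_n(h)^2=\sum_{k=n}^{n'-1}\{a_h(G_n)r_k-c_h(G_n)s_k\}^2 .$$

**Lemma A1.** *Fix $x_{1:n}$ and an exchangeable law $Q'$ for $(X_{n+1},X_{n+2},\dots)$. Let $\delta_n(h)$ be the total variation distance between the laws of $(X_{n+1:n'},\bar h)$ under $P(\cdot\mid x_{1:n})$ and under $Q'$. Then $\Delta_n(h)\le C\{\eta_n(h)+\delta_n(h)^{1/4}\}$, with $C$ universal.*

*Proof.* Drop $h$ from the notation and assume $\Delta_n>0$. Let
$$\lambda_k=\frac{a(G_n)r_k-c(G_n)s_k}{\Delta_ns_k},\qquad D_k=\bar h-G_k(\tilde h),$$
so that $\sum\lambda_k^2s_k^2=1$. With sums over $n\le k<n'$, put

$$S=\sum_k\lambda_kD_k\{h(X_{k+1})-\bar h\},\qquad V=\sum_k\lambda_k^2D_k^2 .$$

We first work under $P(\cdot\mid x_{1:n})$. The variables
$$\xi_{k+1}=K_{G_k}h(X_{k+1})-G_k(\tilde h),\qquad e_{k+1}=h(X_{k+1})-G_k(\tilde h)$$
are martingale differences bounded by 2. They satisfy $E(\xi_{k+1}e_{k+1}\mid\mathcal F_k)=a(G_k)$ and $E(\xi_{k+1}^2\mid\mathcal F_k)=c(G_k)\le1$. Furthermore, $D_k=\sum_{j>k}\alpha_j\xi_j$ and $h(X_{k+1})-\bar h=e_{k+1}-D_k$. Hence

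$$E\,D_k(e_{k+1}-D_k)=\alpha_{k+1}E\,a(G_k)-\sum_{j>k}\alpha_j^2E\,c(G_{j-1}).$$

By (A1) and the Cauchy–Schwarz inequality, $ES\ge\Delta_n-C\eta_n$. Also $EV\le1$. Next,

$$S=\sum_k\lambda_k\alpha_{k+1}\xi_{k+1}e_{k+1}+\sum_j\alpha_j\xi_j\sum_{k\le j-2}\lambda_ke_{k+1}-\sum_k\lambda_kD_k^2 .$$

The first term is bounded by $4\sum|\lambda_k|s_kr_k\le C$. The second is a sum of martingale differences, with second moment at most $C\sum\lambda_k^2s_k^2$. The third has $L^2$ norm at most $C\sum|\lambda_k|s_k^2\le C$, since $ED_k^4\le Cs_k^4$ by Azuma's inequality. Thus $ES^2\le C$.

Under $Q'$, condition on the directing measure. The observations are then i.i.d., $h(X_{k+1})$ has mean $\bar h$, and $D_k$ is known at time $k$. By Hoeffding's lemma, $W=tS-t^2V/2$ satisfies $E'e^W\le1$ for every $t>0$. Let $W_M$ be $W$ truncated to $[-M,M]$. Then $E'W_M\le E'e^{W_M}-1\le e^{-M}$. Since $(W-M)_+\le t^2S^2/M$,

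$$t(\Delta_n-C\eta_n)-t^2/2\le EW\le e^{-M}+2M\delta_n+Ct^2/M .$$

Take $M=\delta^{-1/2}$ and $t=\delta^{1/4}$, and let $\delta$ decrease to $\delta_n$. $\square$

Let $\mathcal H$ be the countable set of functions with $|h|\le1$ that are rational combinations of indicators from a countable algebra generating the Borel sets of $\mathbb X$.

**Lemma A2.** *Fix a data sequence and a mixing distribution $G^*$. Suppose that, for every $h\in\mathcal H$,*
$$\int\|\mathsf v_h(H)-\mathsf v_h(G^*)\|\,\pi_n(dH)\to0,$$
*and that $\delta_n(h)\to0$ for some exchangeable laws $Q_n'$. Then $G^*$ is discrete and satisfies (4).*

*Proof.* The assumptions give $\eta_n(h)\to0$ and $\mathsf v_h(G_n)\to\mathsf v_h(G^*)$. By Lemma A1, $\Delta_n(h)\to0$. Suppose that the vectors $(a_h,c_h)(G^*)$ and $(a_{h'},c_{h'})(G^*)$ were linearly independent for some $h,h'\in\mathcal H$. Then $\Delta_n(h)^2+\Delta_n(h')^2$ would eventually exceed a positive multiple of $\sum_{k=n}^{n'-1}(r_k^2+s_k^2)\ge1/2$, which is impossible. So all these vectors are proportional.

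Define the contraction $T:L^2_0(G^*)\to L_0^2(F_{G^*})$, between the spaces of centred functions, by $Tu(x)=\int u\,dP_{G^*}(\cdot\mid x)$. For centred $h$, we have $T^*h=\tilde h$, $a_h=\|T^*h\|^2$ and $c_h=\|TT^*h\|^2$. If $Tu=0$, then $u^+G^*$ and $u^-G^*$ have the same mass and the same mixture, so $u=0$ by identifiability. Thus $T$ is injective and $T^*$ has dense range.

If $G^*$ is a point mass there is nothing to prove. Otherwise, proportionality and density give $\|Tu\|^2=\lambda\|u\|^2$ on $L_0^2(G^*)$, with $\lambda>0$. Taking $u=1_A-G^*(A)$ gives (4).

Finally, let $B$ be the complement of the set of atoms of $G^*$. Partition $B$ into finitely many sets $A_i$, and let $\max_iG^*(A_i)\to0$. Since $P_{G^*}(\cdot\mid x)\ll G^*$,
$$\sum_iV_{A_i}(G^*)\le\int\max_iP_{G^*}(A_i\mid x)\,dF_{G^*}(x)\to0 .$$
By (4), the left side tends to $\lambda G^*(B)$. Hence $G^*(B)=0$. $\square$

**Proof of Proposition 3.1.** By the Blackwell–Dubins theorem, $R$-a.s., $R(\cdot\mid\mathcal F_n)$ merges with both $P(\cdot\mid\mathcal F_n)$ and $Q(\cdot\mid\mathcal F_n)$. The future is exchangeable under the latter, so $\delta_n(h)\to0$. The other assumption of Lemma A2 holds $P$-a.s. with $G^*=G$, by (L). $\square$

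The next lemma is a variant of Theorem 3.4 of Fortini and Petrone (2020).

**Lemma A3.** *Under (K), $G\ll G_0$, $P$-a.s.*

*Proof.* Let $u_n=dG_n/dG_0$, and fix $i$ with $G_0(\Theta_i)>0$. For $\theta\in\Theta_i$, Jensen's inequality gives $\int f(x\mid\theta)^2/f_H(x)\,d\mu\le M_i/H(\Theta_i)$. Therefore $N_n=\int_{\Theta_i}u_n^2\,dG_0$ satisfies
$$E(N_n\mid\mathcal F_{n-1})\le N_{n-1}\{1+\alpha_n^2M_i/G_{n-1}(\Theta_i)\}.$$
By (RS), $\sup_nN_n<\infty$ a.s. on $\{G(\Theta_i)>0\}$. On that event,
$$G(B\cap\Theta_i)=\lim_nG_n(B\cap\Theta_i)\le\{G_0(B)\sup_nN_n\}^{1/2}$$
for all $B$ in a countable generating algebra, hence for all Borel $B$. If $G_0(\Theta_i)=0$, then $G(\Theta_i)=0$ a.s. $\square$

**Proof of Theorem 3.1.** (i) Let $\tilde P=\int F_G^\infty\,dP$, which is exchangeable. By Lemma A3, $G$ is $P$-a.s. non-atomic. If $P\wedge\tilde P$ were nonzero, its normalization would contradict Proposition 3.1. So there is a set $B$ with $P(B)=1$ and $\tilde P(B)=0$.

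Let $\mathcal N$ be the set of sequences in $B$ whose empirical distributions converge weakly to a law $F$ with $F^\infty(B)=0$. Then $P(\mathcal N)=1$. For any $F$, the Glivenko–Cantelli theorem gives $F^\infty(\mathcal N)=F^\infty(B)\,1\{F^\infty(B)=0\}=0$.

(ii) We have $Q_\Pi(\mathcal N)=0$. The law of $X_{1:n}$ under $P$ has a positive density, so $P(\mathcal N\mid x_{1:n})=1$ for $\mu^n$-almost all $x_{1:n}$. This proves the first claim. The second follows from the Kabanov–Liptser–Shiryaev theorem.

(iii) Write $Q=Q_\Pi$, let $G^*$ be the mixing distribution drawn from $\Pi$, and put $\varepsilon_n=\|\pi_n-\Pi_n\|$ and $\mathcal E=\{\varepsilon_n\to0\}$. By (L), a.s. on $\mathcal E$:

* the first assumption of Lemma A2 holds;
* $\varepsilon_n^*=E_Q(\sup_{k\ge n}\varepsilon_k\mid\mathcal F_n)\to0$;
* $G^*$ is non-atomic, because Lemma A3, applied from time $n$, shows that $\pi_n$ is concentrated on non-atomic distributions.

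Take $Q_n'=Q(\cdot\mid\mathcal F_n)$. Then $\delta_n(h)\le\delta_n'+\varepsilon_n^*$, where $\delta_n'$ is the distance between the two conditional laws of $X_{n+1:n'}$. It suffices to prove that $\delta_n'\to0$ a.s. on $\mathcal E$, for Lemma A2 then forces $Q(\mathcal E)=0$.

By convexity, $\int f_H^2/f_{H'}\,d\mu\le M_1$ for all $H,H'$. Under $P(\cdot\mid x_{1:k})$, the sequence $(f_{G_j})_{j\ge k}$ is therefore a martingale in $L^2(\mu/f_{G_k})$ with increments bounded by $2\alpha_j\sqrt{M_1}$. Azuma's inequality holds in Hilbert spaces (Pinelis, 1994, Theorem 3.5), and the squared Hellinger distance is at most the $\chi^2$ divergence. Hence, for some $c>0$ and all $t>0$,

$$\pi_k\{H:d(f_H,f_{G_k})>ts_k\}\le2e^{-ct^2}. \tag{A2}$$

Fix a large $M$. Let $\beta=2e^{-cM^2}$ and $B=\{H:d(f_H,f_{G_n})\le Ms_n\}$, so that $\Pi_n(B^c)\le\beta+\varepsilon_n$. Let $Q''$ be $Q_n'$ conditioned on $G^*\in B$. Its posterior at time $k$ is $\Pi_k(\cdot\mid B)$; call its predictive density $p_k''$. We have
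$$\|\pi_k-\Pi_k(\cdot\mid B)\|\le\varepsilon_k+\Pi_k(B^c).$$
By the maximal inequality for the martingale $\Pi_k(B^c)$, the right side is at most $2\sqrt\beta$ for all $k\ge n$, with $Q_n'$-probability at least $1-\sqrt\beta-o(1)$.

On that event $\pi_k(B)\ge1/2$, so (A2) gives $d(f_{G_k},f_{G_n})\le2Ms_n$. Let $(H,H')$ be a maximal coupling of $\pi_k$ and $\Pi_k(\cdot\mid B)$. Joint convexity of $d^2$, the Cauchy–Schwarz inequality and (A2) give
$$d^2(f_{G_k},p_k'')\le E\big[d^2(f_H,f_{H'})\,1\{H\ne H'\}\big]\le CM^2s_n^2\beta^{1/4}.$$
The sum over $n\le k<n'$ is at most $CM^2\beta^{1/4}$.

Now suppose that two laws have one-step densities whose squared Hellinger distances sum to at most $\varepsilon$, with probability at least $1-\varepsilon'$ under the second law. Then their total variation distance is at most $2\sqrt\varepsilon+\varepsilon'$. To see this, compare both with the law that follows the first while the running sum is at most $\varepsilon$, and the second afterwards. Its Hellinger affinity with the second law is at least $1-\varepsilon/2$.

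Since $\|Q''-Q_n'\|\le\beta+\varepsilon_n$, we obtain $\limsup_n\delta_n'\le CM\beta^{1/8}$. Letting $M\to\infty$ completes the proof. $\square$

### A2. Proofs for Section 4

**Proof of Lemma 4.1.** We use a log-determinant argument of the type in Lai and Wei (1982), restricted to level sets. Let $\nu$ be the product of counting measure and $F_0$. For a measurable $S\subset\{1,\dots,N\}\times\mathbb X$ with sections $S_k$, put
$$B_n=\mathrm{Id}+\sum_{k\le n}\int_{S_k}bb^\top dF_0\ \preceq\ \mathrm{Id}+nI_0 .$$
These are trace-class perturbations of the identity. By the inequality $1-x\le-\log x$ and Hadamard's inequality,

$$\int_Sv_n^0(x)\,d\nu\le\sum_{n\le N}\operatorname{tr}\{B_n^{-1}(B_n-B_{n-1})\}\le\log\det B_N\le\Gamma(\nu(S)),$$

where $\Gamma(t)=\sum_j\log(1+t\tau_j^2)$. Take $S=\{(n,x):n\le N,\ v_n^0(x)>\delta\}$, so that $\delta\nu(S)\le\Gamma(\nu(S))$. Since $\Gamma(t)/t$ is decreasing, $\nu(S)$ is at most the length of $\{t>0:\Gamma(t)/t\ge\delta\}$. Integrate against $2\delta\,d\delta$, let $N\to\infty$ and apply Minkowski's inequality:

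$$\sum_nq_n\le\int_0^\infty\frac{\Gamma(t)^2}{t^2}\,dt\le\tau^2\int_0^\infty\frac{\log^2(1+t)}{t^2}\,dt=\frac{\pi^2\tau^2}{3}.\qquad\square$$

**Estimates common to both theorems.** Write $|y|_n^2=y^\top\Lambda_n^{-1}y$ and $v_n(x)=|b(x)|_n^2$. The operator $\Lambda_n$ is $\mathcal F_{n-1}$-measurable and increases with $n$. Since $(b^\top y)^2\le2(b^{(k)\top}y)^2+2t_k^2|y|^2$ and $w_k\le L_k$,

$$\mathrm{Id}+\sum_{k\le n}L_k^{-1}I_0\preceq C\Lambda_n,\qquad\text{and hence}\qquad v_n\le CL_nv_n^0. \tag{A3}$$

The operator $I_0$ is injective on $\ell^2$, by identifiability (as for $T$ in Lemma A2) and orthogonality of the $\psi_j$. Since $n/L_n\to\infty$, (A3) gives

$$|y|_n\to0\quad\text{for every }y\in\ell^2\text{ and every data sequence}. \tag{A4}$$

For $z\in\mathcal C$, define
$$S_n(z)=\sum_{k\le n}\frac{b(X_k)}{\ell_z(X_k)},\qquad N_n(z)=S_n(z)+(\Lambda_n-\mathrm{Id})z-\Lambda_nm_n .$$
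Thus $N_n$ is the true score minus the score of the Gaussian pseudo-likelihood. From (7),
$$\Lambda_km_k-\Lambda_{k-1}m_{k-1}=\frac{b^{(k)}(X_k)}{w_k(X_k)}-\int\frac{b^{(k)}}{w_k}\,dF_0 .$$
Using $\int b\,dF_0=0$, we obtain the key decomposition $N_n=M_n+R_n$. Here $M_n=\sum_{k\le n}\zeta_k$ and $R_n=\sum_{k\le n}\rho_k$, where, with $\phi_k=1/\ell_z-1/w_k$,

$$\zeta_k=b(X_k)\phi_k(X_k)-\int b\,\phi_k\,\ell_z\,dF_0,$$

$$\rho_k=\frac{(b-b^{(k)})(X_k)}{w_k(X_k)}-\int\frac{(b-b^{(k)})\ell_z+b^{(k)}(b-b^{(k)})^\top z}{w_k}\,dF_0 .$$

The truncation terms satisfy

$$|\rho_k|\le\bar\rho_k(z):=L_k\Big(2t_k+\tau\sum_{j>J_k}\tau_j|z_j|\Big). \tag{A5}$$

Under $P_z$, the $\zeta_k$ are martingale differences. With $\sigma_n=E_z(|\zeta_n|_n^2\mid\mathcal F_{n-1})$,

$$E_z(|M_n|_n^2\mid\mathcal F_{n-1})=|M_{n-1}|_n^2+\sigma_n\le|M_{n-1}|_{n-1}^2+\sigma_n. \tag{A6}$$

The same identity holds for $M_n-M_N$, when $n>N$. If $\epsilon\le\ell_z\le1/\epsilon$, then (A3) gives, with $C$ depending on $\epsilon$,

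$$\sigma_n\le\int v_n\phi_n^2\ell_z\,dF_0\le CL_n^3\int v_n^0(\ell_z-w_n)^2\,dF_0. \tag{A7}$$

As soon as $L_n\ge1/\epsilon$, clipping can only reduce the error, so that

$$|\ell_z-w_n|\le|b^\top(z-m_{n-1})|. \tag{A8}$$

**Proof of Theorem 4.1.** *Step 1: a prior that vanishes at the boundary.* For small $\epsilon>0$, let
$$\chi(z)=\big[\min\{\inf u_z-\epsilon,\ 1/\epsilon-\sup u_z\}\big]_+,\qquad d\Pi^\epsilon\propto\chi^2\,d\gamma .$$
The function $\chi$ is bounded, and $|\partial_j\chi|\le\tau_j$ a.e. Hence $g=2\nabla\chi/\chi$ satisfies $\int|g|^2d\Pi^\epsilon<\infty$.

In Steps 1–4 the prior is $\Pi^\epsilon$. We draw $Z\sim\Pi^\epsilon$ and then the data from $P_Z$, and we write $E_n=E(\cdot\mid\mathcal F_n)$. By (A5) and (6),
$$R^*=|g(Z)|+\sum_k\bar\rho_k(Z)\quad\text{is square integrable.}$$

The posterior has a density with respect to $\gamma_n$ proportional to
$$\chi(z)^2\prod_{k\le n}\ell_z(X_k)\,\exp\{z^\top(\Lambda_n-\mathrm{Id})z/2-z^\top\Lambda_nm_n\}.$$
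Its logarithmic gradient is $U_n=g+N_n$. The exponential factor involves finitely many coordinates. On the convex set $\{\chi>0\}$, each coordinate is bounded, by orthogonality, and $\epsilon\le\ell_z\le1/\epsilon$. The square root of the density is therefore bounded and Lipschitz in the directions of $\ell^2$.

Let $Y_n=E_n|U_n(Z)|_n^2$. The Gaussian Poincaré inequality states that $\operatorname{Var}_{\gamma_n}(\varphi)\le\int|\nabla\varphi|_n^2\,d\gamma_n$ (Bogachev, 1998, Section 5.5). Applied to that square root, it gives

$$\|\Pi_n^\epsilon-\gamma_n\|^2\le Y_n/4. \tag{A9}$$

For finitely supported $y$ and affine $\varphi$ depending on finitely many coordinates, integration by parts gives
$$E_n[y^\top(Z-m_n)\,\varphi(Z)]=E_n[y^\top\Lambda_n^{-1}(\nabla\varphi+\varphi U_n)].$$
Taking $\varphi=1$,

$$E_nZ-m_n=\Lambda_n^{-1}E_nU_n. \tag{A10}$$

Taking $\varphi=y^\top(z-m_n)$, we get $E_n\varphi^2\le|y|_n^2+\frac12E_n\varphi^2+\frac12|y|_n^2Y_n$. By Fatou's lemma this extends to $y=b(x)$, so that

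$$E_n\{b(x)^\top(Z-m_n)\}^2\le v_n(x)(2+Y_n). \tag{A11}$$

*Step 2: a linear recursive inequality.* Let $W_n=E_n|M_n|_n^2$, so that $Y_n\le2W_n+2E_nR^{*2}$. For large $n$, (A7), (A8), (A11) and (A3) give
$$E_{n-1}\sigma_n\le CL_n^4q_{n-1}(2+Y_{n-1}).$$
The finitely many earlier $\sigma_n$ are bounded. By (A6),
$$EW_n\le EW_{n-1}+CL_n^4q_{n-1}(1+EW_{n-1}).$$
Condition (6) now yields $\sup_nEW_n<\infty$ and $\sum_nE\sigma_n<\infty$.

*Step 3: $Y_n\to0$ a.s.* By (A6) and (RS), $W_n$ converges a.s. For $n>N$,
$$EW_n\le E|M_N|_n^2+\sum_{k>N}E\sigma_k .$$
Let $n\to\infty$, using (A4) and dominated convergence, and then let $N\to\infty$. This shows that the limit of $W_n$ is zero.

Similarly, $|g+R_n|_n\le|g+R_N|_n+\sum_{k>N}\bar\rho_k$ shows that $|g+R_n|_n\to0$. This sequence is dominated by $R^*$, so (L) gives $E_n|g+R_n|_n^2\to0$ a.s. Thus $Y_n\to0$ a.s., and (A9) proves (ii) for $\Pi^\epsilon$.

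*Step 4: summability of the Hellinger distances.* Let $D_n=\Lambda_n^{-1}-\Lambda_{n+1}^{-1}\succeq0$, which is $\mathcal F_n$-measurable. Summing the identity in (A6) gives
$$\sum_nE\,M_n^\top D_nM_n\le\sum_nE\sigma_n<\infty .$$
Since $\sum_nD_n\preceq\mathrm{Id}$, Minkowski's inequality gives $\sum_n(g+R_n)^\top D_n(g+R_n)\le R^{*2}$. Put $\delta_n=E_nZ-m_n$. By (A10) and Jensen's inequality,

$$\sum_n\delta_n^\top\Lambda_nD_n\Lambda_n\delta_n<\infty\quad\text{a.s.} \tag{A12}$$

We have $|\delta_n|^2\le Y_n\to0$, and $E_nZ\to Z$ in $\mathcal Z$ by (L). Hence $u_{m_n}\to u_Z$ uniformly, a.s. Eventually, therefore, $m_n\in\mathcal C$ and $w_{n+1}=\ell_{m_n}\in[\epsilon/2,2/\epsilon]$.

Let $I=\Lambda_{n+1}-\Lambda_n$. Since $\Lambda_n\succeq\mathrm{Id}$, we have $\Lambda_nD_n\Lambda_n\succeq I/(1+\|I\|)$, and $\|I\|$ is eventually at most $2\tau^2/\epsilon$. So (A12) implies $\sum_n\int(b^{(n+1)\top}\delta_n)^2dF_0<\infty$. Moreover, $|(b-b^{(n+1)})^\top\delta_n|\le t_{n+1}|\delta_n|$, which is square-summable. Finally, $f_{\tilde G_n}\ge\epsilon f_0$, so that eventually
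$$d^2(f_{\hat G_n},f_{\tilde G_n})\le\epsilon^{-1}\int(b^\top\delta_n)^2\,dF_0 .$$
These distances are therefore a.s. summable. The Kabanov–Liptser–Shiryaev theorem gives $Q_{\Pi^\epsilon}\ll\hat P$.

*Step 5: general priors.* The sets $\{\chi>0\}$ increase to $\mathcal C$ as $\epsilon\downarrow0$. Hence an event that is null under $Q_{\Pi^{1/k}}$ for all large $k$ is null under $Q_{\Pi^0}$, and so under $Q_\Pi$. This proves (i).

Since $Z$ is a function of the data sequence, the Blackwell–Dubins theorem shows that $\Pi_n^\epsilon$ merges with $\Pi_n^0$, $Q_{\Pi^\epsilon}$-a.s. By Step 3, $\gamma_n$ then merges with $\Pi_n^0$, $Q_{\Pi^\epsilon}$-a.s. for each $\epsilon$, and hence $Q_{\Pi^0}$-a.s. Likewise $\Pi_n$ merges with $\Pi_n^0$, $Q_\Pi$-a.s. This proves (ii). $\square$

### A3. Proof of Theorem 5.1

All probabilities refer to $P_z$, and constants may depend on $z$. Choose $\epsilon$ with $\epsilon\le\ell_z\le1/\epsilon$. Write $\langle y\rangle_n^2=y^\top\bar\Lambda_n^{-1}y$, and let $\|\cdot\|_4$ be the norm of $L^4(F_0)$. Then $\langle b\rangle_n^2\le Cv_n^0$, and $\langle y\rangle_n\to0$ for each $y\in\ell^2$. Since $q_n$ is decreasing and summable, $nq_n\to0$.

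*Step 1: a linear statistic.* Let $h_n=\bar\Lambda_n^{-1}(S_n(z)-z)$. The variable $y^\top\bar\Lambda_n^{-1}S_n(z)$ is a sum of $n$ i.i.d. centred terms. Its variance is $\kappa_n(y)^2\langle y\rangle_n^2$, and the fourth moments of its terms add up to at most $Cnq_n\langle y\rangle_n^4$. Also $|y^\top\bar\Lambda_n^{-1}z|\le\langle y\rangle_n\langle z\rangle_n$.

Two consequences follow. First, by Lyapunov's theorem,

$$\frac{y_n^\top h_n}{\langle y_n\rangle_n}\ \text{ converges in law to }\mathrm N(0,\kappa^2)\quad\text{whenever }\kappa_n(y_n)\to\kappa\in[0,1]. \tag{A13}$$

Second, $E(y^\top h_n)^4\le C\langle y\rangle_n^4$. In particular, $\Xi_n=q_n^{-1/2}\|b^\top h_n\|_4^2$ satisfies $E\,\Xi_n^2\le C$.

*Step 2: comparison of the two precision operators.* We have
$$\bar\Lambda_n-\Lambda_n=\sum_{k\le n}\int bb^\top\phi_k\,dF_0+\sum_{k\le n}\int\frac{bb^\top-b^{(k)}b^{(k)\top}}{w_k}\,dF_0 .$$
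Let $\omega_k=\|\ell_z-w_k\|_4^2$. For $y,h\in\ell^2$, the Cauchy–Schwarz inequality bounds the bilinear form of the first sum by
$$\Big(\sum_{k\le n}L_k^{-1}y^\top I_0y\Big)^{1/2}\Big(\sum_{k\le n}L_k\int(b^\top h)^2\phi_k^2\,dF_0\Big)^{1/2}.$$
Using (A3) and $\phi_k^2\le CL_k^2(\ell_z-w_k)^2$, we obtain

$$|(\bar\Lambda_n-\Lambda_n)h|_n\le C\|b^\top h\|_4\Big(\sum_{k\le n}L_k^3\omega_k\Big)^{1/2}+\Omega(h), \tag{A14}$$

where the second sum contributes
$$\Omega(h)=\sum_{k\ge1}L_k\int\big\{t_k|b^\top h|+\tau|(b-b^{(k)})^\top h|\big\}\,dF_0 .$$
Define
$$\bar\Omega_n=\sum_{k\ge1}L_k\int\big\{t_k\langle b\rangle_n+\tau\langle b-b^{(k)}\rangle_n\big\}\,dF_0 .$$
By (6) and dominated convergence, $\bar\Omega_n\to0$. Moreover, $\Omega(h)\le\bar\Omega_n(h^\top\bar\Lambda_nh)^{1/2}$, and $E\,\Omega(h_n)^2\le C\bar\Omega_n^2$ by Step 1.

*Step 3: the remainder.* Let $e_n=m_n-z-h_n$. The definition of $N_n$ gives $\Lambda_ne_n=(\bar\Lambda_n-\Lambda_n)h_n-N_n(z)$. Put
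$$T_n=\sum_{k\le n}L_k^3q_k^{1/2}\omega_k,\qquad T_n'=q_n^{1/2}\sum_{k\le n}L_k^3\omega_k\le T_n .$$
By (A14),

$$e_n^\top\Lambda_ne_n\le C\big\{\Xi_nT_n'+\Omega(h_n)^2+|M_n|_n^2+|R_n|_n^2\big\}. \tag{A15}$$

By (A5), $\sum_k\bar\rho_k(z)<\infty$. So $|R_n|_n$ is bounded, and it tends to zero by (A4). By (A7), $\sigma_n\le C(T_n-T_{n-1})$. For large $n$, (A8) and (A3) give
$$\omega_{n+1}\le2q_n^{1/2}\Xi_n+CL_nq_n^{1/2}\,e_n^\top\Lambda_ne_n .$$
Combining these bounds with (A6), the process $V_n=|M_n|_n^2+T_n$ satisfies
$$E(V_{n+1}\mid\mathcal F_n)\le V_n+CL_{n+1}^4q_n\{1+\Xi_n+\Omega(h_n)^2\}(1+V_n).$$
The coefficients of $1+V_n$ have summable expectations, by (6). Hence (RS) gives $T_\infty<\infty$ a.s. It follows that $\sum_k\sigma_k<\infty$ a.s. Since $q_n$ decreases to zero, it also follows that $T_n'\to0$ a.s.

Stop the martingale $M_n-M_N$ just before the predictable sum $\sum_{N<k\le n}\sigma_k$ exceeds $\delta$. Then (A6) and Markov's inequality give
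$$P_z\big(|M_n-M_N|_n^2>\sqrt\delta\,\big)\le\sqrt\delta+P_z\Big(\sum_{k>N}\sigma_k>\delta\Big).$$
Together with (A4), this shows that $|M_n|_n\to0$ in probability. By (A15),

$$e_n^\top\Lambda_ne_n\to0\quad\text{in probability}. \tag{A16}$$

*Step 4: the posterior variances.* We have $\|b^\top h\|_4\le Cq_n^{1/4}(h^\top\bar\Lambda_nh)^{1/2}$. Let $O_n=\Lambda_n^{-1/2}\bar\Lambda_n^{1/2}$. Then (A14) gives
$$\|O_n-(O_n^*)^{-1}\|=\|\Lambda_n^{-1/2}(\bar\Lambda_n-\Lambda_n)\bar\Lambda_n^{-1/2}\|\le C\sqrt{T_n'}+\bar\Omega_n\to0\quad\text{a.s.}$$
By the polar decomposition, $O_n^*O_n\to\mathrm{Id}$ in operator norm. That is,

$$\sup_{y\ne0}\big|\,|y|_n/\langle y\rangle_n-1\,\big|\to0\quad\text{a.s.} \tag{A17}$$

*Step 5: conclusion.* We have $|y^\top e_n|\le|y|_n(e_n^\top\Lambda_ne_n)^{1/2}$. By (A13), (A16) and (A17), the ratio $y_n^\top(m_n-z)/|y_n|_n$ converges in law to $\mathrm N(0,\kappa^2)$ along any subsequence on which $\kappa_n(y_n)\to\kappa$. This proves the uniform statement in (i). If $y_A=0$, the interval (8) is the single correct point.

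If $y=I_z^{1/2}y'$, the spectral theorem and the injectivity of $I_z$ give $n\langle y\rangle_n^2\to|y'|^2$ and $\kappa_n(y)\to1$. This proves (ii).

For (iii), Step 1 and dominated convergence give $E\sum_j\tau_j|h_{n,j}|\to0$, and $|e_n|\to0$ in probability by (A16). Thus $m_n\in\mathcal C$ with probability tending to one. On that event, Step 1, (A16) and (A17) give
$$d^2(f_{\hat G_n},f_{G^z})\le\epsilon^{-1}\int\{b^\top(h_n+e_n)\}^2\,dF_0=O_{P_z}\Big(\int v_n^0\,dF_0\Big).$$
Finally, the function $\lambda\mapsto\lambda/(1+n\lambda)$ is concave and increasing, and $(I_0)_{jj}\le\tau_j^2$. Therefore
$$\int v_n^0\,dF_0=\operatorname{tr}\{I_0(\mathrm{Id}+nI_0)^{-1}\}\le\sum_j\frac{\tau_j^2}{1+n\tau_j^2}\le\sum_j\min\{\tau_j^2,1/n\}.\qquad\square$$
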